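\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{Assumption}{Assumption A}
\newtheorem*{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Symp}{{\rm Sp}}
\newcommand{\CH}{{\rm CH}}

\begin{document}

\title[Unirational parametrizations of every degree]{Cubic threefolds with unirational parametrizations of every degree greater than one}
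\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $4$-dimensional family of smooth cubic threefolds, each of which has a unirational parametrization of degree $d$ for every $d\geq 2$. It contains the $2$-dimensional family for which Yang--Yu--Zhu obtained the degrees $2$ and $3$. The same conclusion holds for a family of smooth cubic $n$-folds with at least $\binom{n-2}{3}+2n-2$ moduli, for every $n\geq3$. The proof uses a Gale duality which turns these cubics into fibrations in cubic surfaces. We also show that a decomposition of the diagonal does not guarantee a parametrization of degree $3$, or of odd degree below any given bound.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{unirational parametrization of degree $d$} of an $n$-dimensional variety $X$ is a dominant rational map $\P^n\dashrightarrow X$ of degree $d$. Unless another field is specified, we work over $\C$. Smooth cubic threefolds are the basic examples of unirational varieties which are not rational: by Clemens--Griffiths \cite{CG72}, they always have a parametrization of degree $2$ and never one of degree $1$. Composing with self-maps of $\P^3$, one obtains all even degrees. Odd degrees are much harder to find. A parametrization of odd degree makes the cubic universally $\CH_0$-trivial, that is, it yields a decomposition of the diagonal. Engel--de Gaay Fortman--Schreieder \cite{EGFS25} proved that a very general cubic threefold has no such decomposition.

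Special cubics behave differently. Voisin \cite{Voi17} found universally $\CH_0$-trivial cubic threefolds along subvarieties of codimension at most $3$ in the $10$-dimensional moduli space, and Colliot-Th\'el\`ene \cite{CT17} found universally $\CH_0$-trivial cubics in every dimension. Tschinkel--Zhang \cite{TZ26} recently constructed stably rational smooth cubics in every dimension $\geq 3$. For cubic fourfolds, parametrizations of odd degree were constructed in \cite{HT01}, \cite{Has16}, and by Singh \cite{Sin26} on all Hassett divisors of discriminant congruent to $2$ modulo $4$. In dimension three the first ones are due to Yang--Yu--Zhu \cite{YYZ25}, who gave a $2$-dimensional family of smooth cubic threefolds with parametrizations of degree $3$. These were the first nonrational varieties known to have parametrizations of coprime degrees. Their work suggests the following

\begin{Problem}
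How large can a family of smooth cubic threefolds with parametrizations of degrees $2$ and $3$ be? Can every degree $d\geq2$ occur for the same cubic?
\end{Problem}

Throughout the paper we write
$$N(x,y,z):=x^3+y^3+z^3-3xyz.$$
Our main result doubles the dimension of the known family and answers the second question.

\begin{theorem}\label{thm:main}
Every smooth cubic threefold of the form
\begin{equation}\label{eq:main}
N(x_1,x_2,\lambda x_3+\lambda' x_5)+N(x_3,x_4,\mu x_1+\mu' x_5)+x_5^3=0,\qquad \lambda,\lambda',\mu,\mu'\in\C,
\end{equation}
has a unirational parametrization of degree $d$ for every $d\geq 2$. These cubics form a $4$-dimensional family in the moduli space of smooth cubic threefolds.
\end{theorem}

By \cite{CG72}, the set of degrees is as large as possible. The family of \cite{YYZ25} is the subfamily $\lambda=\mu=0$ (Remark \ref{rmk:YYZ}), and for it the result of \cite{YYZ25} gives the degrees divisible by $2$ or $3$. Our construction works over nonclosed fields, and so it extends to higher dimensions.

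\begin{theorem}\label{thm:higher}
Let $n\geq3$ and $\lambda,\mu\in\C$. Let $l,m$ be linear forms and let $G$ be a cubic form in $x_5,\dots,x_{n+2}$. If the cubic hypersurface
\begin{equation}\label{eq:higher}
N(x_1,x_2,\lambda x_3+l)+N(x_3,x_4,\mu x_1+m)+G=0
\end{equation}
in $\P^{n+1}$ is smooth, then it has a unirational parametrization of degree $d$ for every $d\geq2$. These hypersurfaces have at least $\binom{n-2}{3}+2n-2$ moduli.
\end{theorem}

In particular, every degree $d\geq2$ occurs for the smooth cubics of dimension $\geq 3$ defined by sums of forms in disjoint sets of at most three variables (Corollary \ref{cor:sep}). For these cubics, in odd dimension, the existence of two coprime degrees was proved in \cite[Theorem 1.2]{YYZ25}.

One might hope that the conclusion of Theorem \ref{thm:main} holds whenever the cubic has a decomposition of the diagonal. This is false.

\begin{theorem}\label{thm:limit}
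Let $D$ be a positive integer. The smooth cubic threefolds with a unirational parametrization of odd degree $\leq D$ lie in a proper Zariski closed subset of the moduli space. Moreover, there is a universally $\CH_0$-trivial smooth cubic threefold with no unirational parametrization of odd degree $\leq D$.
\end{theorem}

Let us outline the proof of Theorem \ref{thm:main}. Since $N$ is a product of three linear forms, the cubic \eqref{eq:main} is a linear section $X$ of the cubic fivefold $y_1y_2y_3+z_1z_2z_3+w^3=0$. From the two linear equations of $X$ we form two binary cubics $A$ and $B$. We show that $X$ is birational to a fibration in cubic surfaces whose equation involves the pencil spanned by $A$ and $B$ (Theorem \ref{thm:dual}). For the cubics \eqref{eq:main} this pencil defines a Galois triple cover $\P^1\to\P^1$. After base change along this cover the generic fiber contains two skew lines, so the total space becomes rational. This gives degree $3$. We then obtain the other odd degrees by rotating the fibers of a conic bundle structure on $X$ (Lemma \ref{lem:rotate}).

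The argument does not use the Noether--Cremona method of \cite{YYZ25}. The passage from a linear section to its annihilator is an instance of Gale duality, which B\"ohning--Graf von Bothmer--Marquand \cite{BBM25} used to produce pairs of birational cubic fourfolds. In our situation the birational equivalence comes from Witt's cancellation theorem. To pass to higher dimensions we absorb the additional variables into the ground field, as is done in \cite[Proposition 5.1]{TZ26}. Theorem \ref{thm:limit} is deduced from \cite{EGFS25} together with Voisin's use of isogenies of odd degree in \cite{Voi17}.

We do not know whether the dimension in Theorem \ref{thm:main} is optimal. By Theorems \ref{thm:main} and \ref{thm:limit}, the answer to the first question below lies between $4$ and $9$.

\begin{question}
What is the largest dimension of a family of smooth cubic threefolds, in the moduli space, with unirational parametrizations of degree $3$?
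\end{question}

\begin{question}
Are all smooth cubic threefolds \eqref{eq:main} stably rational?
\end{question}

\section{Gale duality and conic bundles}

In this section we attach a cubic surface over a rational function field to certain cubic threefolds, and we prove that the two have the same function field (Theorem \ref{thm:dual}). We also explain how to change the degree of a map to a conic (Lemma \ref{lem:rotate}). All fields have characteristic zero.

\subsection{General set-up}\label{ss:setup}
We fix the following data.
\begin{center}
\begin{tabular}{rl}
$K$ & a field;\\
$\kappa$ & an element of $K^*$;\\
$a_1,a_2,a_3,b_1,b_2,b_3,c$ & linear forms over $K$ in two variables $u,v$;\\
$A,\ B$ & the binary cubics $a_1a_2a_3$ and $b_1b_2b_3$.
\end{tabular}
\end{center}
The form $c$ may be zero. We always impose the following

\begin{Assumption}
The forms $a_i$ and $b_j$ are linearly independent for all $i,j\in\{1,2,3\}$.
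\end{Assumption}

Equivalently, $A$ and $B$ are nonzero and coprime. Let $X\subset\P^6_K$ be defined by
\begin{equation}\label{eq:X}
y_1y_2y_3+z_1z_2z_3+\kappa w^3=0,\qquad \sum_{i=1}^3 a_iy_i+\sum_{i=1}^3 b_iz_i=cw.
\end{equation}
The second equation is an identity of linear forms in $u,v$, so it stands for two linear equations in the $y_i,z_i,w$. By Assumption A they can be solved for $y_1$ and $z_1$. Thus $X$ is a cubic hypersurface in the space $\P^4_K$ with coordinates $y_2,z_2,y_3,z_3,w$.

\begin{definition}
Let $s$ be an indeterminate. The \emph{dual surface} of $X$ is the cubic surface $S$ over $K(s)$ defined, in the coordinates $(p_1:p_2:p_3:u:v)$, by
\begin{equation}\label{eq:S}
p_1p_2p_3+\kappa\left(\frac{A(u,v)}{s}+\frac{B(u,v)}{1-s}\right)=0,\qquad p_1+p_2+p_3=c(u,v).
\end{equation}
\end{definition}

The second part of the next lemma is the classical parametrization of a cubic surface with two skew lines. We give the proof because we do not assume that the surface is smooth.

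\begin{lemma}\label{lem:surface}
Let $L$ be a field. Let $C\in L[u,v]$ be a nonzero cubic form and let $c\in L[u,v]$ be a linear form. Let $T$ be the cubic surface
$$p_1p_2p_3+C(u,v)=0,\qquad p_1+p_2+p_3=c(u,v).$$
\begin{enumerate}
\item[(1)] The surface $T$ is geometrically integral.
\item[(2)] If $C=l_1l_2l_3$ with pairwise nonproportional linear forms $l_i\in L[u,v]$, then $T$ is rational over $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $p_1p_2(c-p_1-p_2)+C$ has a linear factor over $\overline L$. Setting $u=v=0$ and using the symmetry in $p_1,p_2,p_3$, we may assume that this factor is $p_1-l(u,v)$. Then $lp_2(c-l-p_2)+C$ vanishes identically. The coefficient of $p_2^2$ gives $l=0$. Hence $C=0$, a contradiction.

(2) Write $c=c_1l_1+c_2l_2$ and $l_3=m_1l_1+m_2l_2$, where $m_1m_2\neq0$. Put $r_i=p_i/l_i$ for $i=1,2$, so that $L(T)=L(r_1,r_2,l_1/l_2)$. Dividing the equation of $T$ by $l_1l_2$, we get
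$$\bigl(r_1r_2(c_1-r_1)+m_1\bigr)\,l_1+\bigl(r_1r_2(c_2-r_2)+m_2\bigr)\,l_2=0.$$
Suppose that one of the two coefficients is zero in $L(T)$. Then so is the other, and hence $m_2(c_1-r_1)=m_1(c_2-r_2)$. Eliminating $r_2$ from the first coefficient, we obtain an equation of degree $3$ for $r_1$ over $L$. So $r_1$ and $r_2$ are algebraic over $L$, which contradicts $\dim T=2$. Therefore $l_1/l_2\in L(r_1,r_2)$ and $L(T)=L(r_1,r_2)$.
\end{proof}

\subsection{The birational equivalence}\label{ss:dual}
We keep the notation of Subsection \ref{ss:setup}. Let $K_0:=K(\beta,\gamma)$ be a rational function field in two variables.

\begin{theorem}\label{thm:dual}
The cubic threefold $X$ is geometrically integral. There are a smooth conic $Q$ over $K_0$ and isomorphisms of fields over $K$
$$K(X)\cong K_0(Q)\cong K(s)(S),$$
under which $s$ becomes a rational function of degree $2$ on $Q$.
\end{theorem}

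\begin{proof}
Put $e:=c-\beta a_3-\gamma b_3\in K_0[u,v]$. The substitution $y_3=\beta w$, $z_3=\gamma w$ in \eqref{eq:X} leads to the nondegenerate quadratic form
$$q=\beta y_1y_2+\gamma z_1z_2+\kappa w^2$$
on $K_0^5$ and to the $3$-dimensional subspace
$$V=\{(y_1,y_2,z_1,z_2,w)\in K_0^5\mid a_1y_1+a_2y_2+b_1z_1+b_2z_2=ew\}.$$
Let $Q\subset\P(V)$ be the conic $q|_V=0$.

\emph{Step 1. The orthogonal complement of $V$.} The polar form of $q$ is
$$\beta(y_1y_2'+y_2y_1')+\gamma(z_1z_2'+z_2z_1')+2\kappa ww'.$$
Hence $V^\perp$ is the image of the injective linear map
$$K_0^2\to K_0^5,\qquad (u,v)\mapsto\left(\frac{a_2}{\beta},\frac{a_1}{\beta},\frac{b_2}{\gamma},\frac{b_1}{\gamma},-\frac{e}{2\kappa}\right).$$
In these coordinates the restriction of $q$ to $V^\perp$ is the binary form
$$q'=q_0+\frac{e^2}{4\kappa},\qquad\text{where}\quad q_0=\frac{a_1a_2}{\beta}+\frac{b_1b_2}{\gamma}.$$

We claim that $q'$ is nondegenerate. For a linear form $f=f_1u+f_2v$, let $f^\circ$ denote the vector $(-f_2,f_1)$. The determinants of the Gram matrices satisfy
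$$\det q'=\det q_0+\frac{q_0(e^\circ)}{4\kappa}.$$
The right hand side is a Laurent polynomial in $\beta,\gamma$. Its homogeneous part of degree $1$ is $q_0(\nu)/4\kappa$, where $\nu=(\beta a_3+\gamma b_3)^\circ$. We have $a_3(\nu)=\Delta\gamma$ and $b_3(\nu)=-\Delta\beta$ with $\Delta=a_3(b_3^\circ)\in K^*$. Thus
$$q_0(\nu)=\frac{A(\nu)-B(\nu)}{\Delta\beta\gamma}.$$
This is nonzero, since $A\neq B$ and the two coordinates of $\nu$ are algebraically independent over $K$. The claim follows. Consequently $q\cong q|_V\perp q'$, and the conic $Q$ is smooth.

\emph{Step 2. The function field of $X$.} Let $F(y_2,z_2,y_3,z_3,w)$ be the cubic form obtained from \eqref{eq:X} by eliminating $y_1$ and $z_1$. Then $F(y_2,z_2,\beta,\gamma,1)$ is an affine equation of the smooth conic $Q$. So it has degree $2$ in $y_2,z_2$ and is irreducible over $\overline{K_0}$.

If $F$ were reducible over $\overline K$, it would therefore have a nonconstant factor involving only $y_3,z_3,w$. This factor divides the coefficients of $y_2^2$, $y_2z_2$ and $z_2^2$ in $F$, which are linear forms in $y_3,z_3$ and are not all zero. So the factor is itself a linear form in $y_3,z_3$. This is impossible, because $F\equiv\kappa w^3$ modulo $(y_3,z_3)$. Hence $X$ is geometrically integral, and $K(X)=K_0(Q)$ with $\beta=y_3/w$ and $\gamma=z_3/w$.

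\emph{Step 3. Another equation for $Q$.} Let $\mathbb H$ be the hyperbolic plane. We have $q\cong\mathbb H\perp\mathbb H\perp\langle\kappa\rangle$. Since $q'$ is nondegenerate of rank $2$, we also have $(-q')\perp q'\cong\mathbb H\perp\mathbb H$. Thus
$$q|_V\perp q'\;\cong\;\langle\kappa\rangle\perp(-q')\perp q'.$$
Witt's cancellation theorem \cite[Chapter I, \S4]{Lam05} gives $q|_V\cong\langle\kappa\rangle\perp(-q')$. So $Q$ is isomorphic over $K_0$ to the conic
\begin{equation}\label{eq:rho}
\kappa\rho^2=q'(u,v)
\end{equation}
in the plane with coordinates $(\rho:u:v)$. With $p_1=e/2+\kappa\rho$ and $p_2=e/2-\kappa\rho$, this equation becomes
\begin{equation}\label{eq:Q}
p_1p_2+\kappa\left(\frac{a_1a_2}{\beta}+\frac{b_1b_2}{\gamma}\right)=0,\qquad p_1+p_2=c-\beta a_3-\gamma b_3.
\end{equation}

\emph{Step 4. The function field of $S$.} Keeping $p_1,p_2,u,v$ fixed, consider the mutually inverse substitutions
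$$p_3=\beta a_3+\gamma b_3,\quad s=\frac{\beta a_3}{\beta a_3+\gamma b_3}\qquad\text{and}\qquad \beta=\frac{sp_3}{a_3},\quad\gamma=\frac{(1-s)p_3}{b_3}.$$
They transform \eqref{eq:Q} into \eqref{eq:S}, up to multiplication of the first equation by $p_3$. The conic $Q$ is smooth, and $S$ is an integral cubic surface by Lemma \ref{lem:surface}(1). So none of the linear forms $a_3,b_3,p_3$ vanishes identically on $Q$ or on $S$, and the substitutions define an isomorphism $K_0(Q)\cong K(s)(S)$.

Finally, $K_0(s)=K_0(u/v)$ because $a_3$ and $b_3$ are linearly independent. By \eqref{eq:rho}, the function $u/v$ has degree $2$ on $Q$.
\end{proof}

\subsection{Changing the degree of a map to a conic}
In the next lemma the conic need not have a rational point.

\begin{lemma}\label{lem:rotate}
Let $Q$ be a smooth conic and let $\Gamma$ be a smooth projective geometrically integral curve over a field $k$. Suppose that there are $k$-morphisms $\varphi\colon\Gamma\to Q$ of degree $d\geq1$ and $t\colon\Gamma\to\P^1$ of degree $2$. Then for every $j\geq1$ there is a $k$-morphism $\Gamma\to Q$ of degree $d+2j$.
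\end{lemma}

\begin{proof}
Choose an affine equation $\xi^2-\delta\eta^2=\varepsilon$ for $Q$, with $\delta,\varepsilon\in k^*$. The function $\xi+\eta\sqrt\delta$ identifies $Q_{\bar k}$ with $\P^1_{\bar k}$. We view $\xi$ and $\eta$ as functions on $\Gamma$ by means of $\varphi$. Then $\zeta:=\xi+\eta\sqrt\delta$ has degree $d$ on $\Gamma_{\bar k}$.

As $k$ is infinite, there is $h_0\in k$ such that $h:=t^j+h_0$ takes neither of the values $\pm\sqrt\delta$ at any zero or pole of $\zeta$. Define elements of $k(\Gamma)$ by
$$\xi'=\frac{(h^2+\delta)\xi+2\delta h\eta}{h^2-\delta},\qquad \eta'=\frac{2h\xi+(h^2+\delta)\eta}{h^2-\delta}.$$
They satisfy $\xi'^2-\delta\eta'^2=\varepsilon$, so they define a $k$-morphism $\Gamma\to Q$. Its degree is that of the function
$$\xi'+\eta'\sqrt\delta=\zeta\cdot\frac{h+\sqrt\delta}{h-\sqrt\delta}.$$
The two factors have degrees $d$ and $2j$, and their divisors have disjoint supports. Hence the product has degree $d+2j$.
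\end{proof}

\section{Proof of the main theorem}

We first give a criterion over an arbitrary field of characteristic zero (Theorem \ref{thm:detailed}). We then check it for the cubics \eqref{eq:main} and \eqref{eq:higher}. By Assumption A, the morphism $(A:B)\colon\P^1_K\to\P^1_K$ has degree $3$.

\begin{theorem}\label{thm:detailed}
Let $X$ be as in Subsection \ref{ss:setup}, and suppose that the cover $(A:B)\colon\P^1_K\to\P^1_K$ is Galois. Then for every odd $d\geq3$ there is a dominant rational map $\P^3_K\dashrightarrow X$ of degree $d$ defined over $K$.
\end{theorem}

\begin{proof}
Embed $K(s)$ in a rational function field $L=K(t)$ by
\begin{equation}\label{eq:st}
s=\frac{A(t,1)}{A(t,1)-B(t,1)}.
\end{equation}
By hypothesis, $L/K(s)$ is Galois of degree $3$. The binary cubic $(1-s)A+sB$ vanishes at $(t,1)$, and hence at the three distinct conjugates of this point. So it is a product of three pairwise nonproportional linear forms over $L$. By Lemma \ref{lem:surface}(2), the surface $S_L$ is rational over $L$. Therefore
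$$E:=L(S_L)$$
is a purely transcendental extension of $K$ of transcendence degree $3$. Since $S$ is geometrically integral, $E$ has degree $3$ over $K(s)(S)$. This field is $K(X)$ by Theorem \ref{thm:dual}, which settles the case $d=3$.

Now write $K(X)=K_0(Q)$ as in Theorem \ref{thm:dual}. The element $s$ is transcendental over $K_0$, and $E$ is the compositum of $K_0(Q)$ and $K_0(t)$ over $K_0(s)$. These two extensions of $K_0(s)$ have degrees $2$ and $3$, by Theorem \ref{thm:dual} and \eqref{eq:st}. The same holds after extending the constants from $K_0$ to $\overline{K_0}$. As the degrees are coprime, the extensions are linearly disjoint, both over $K_0$ and over $\overline{K_0}$.

It follows that $E$ is the function field of a smooth projective geometrically integral curve $\Gamma$ over $K_0$, with a morphism $\Gamma\to Q$ of degree $3$ and a function $t$ of degree $2$. For every $j\geq1$, Lemma \ref{lem:rotate} gives a $K_0$-embedding $K(X)=K_0(Q)\hookrightarrow E$ of degree $3+2j$. Since $E\cong K(\P^3)$, the theorem follows.
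\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:higher}]
Let $Y\subset\P^{n+1}$ be a smooth cubic of the form \eqref{eq:higher}. It has a parametrization of degree $2$ by \cite[Appendix B]{CG72}. Composing with the self-map of $\mathbb A^n$ which raises one coordinate to the $k$-th power, we obtain the degree $2k$ for every $k\geq1$.

We turn to the odd degrees. Let $\omega$ be a primitive cube root of unity. For $i=1,2,3$ put
$$y_i=\omega^ix_1+\omega^{2i}x_2+\lambda x_3+l,\qquad z_i=\omega^ix_3+\omega^{2i}x_4+\mu x_1+m.$$
Then $Y$ is defined by $y_1y_2y_3+z_1z_2z_3+G=0$. We have
$$\sum_i\omega^{-i}y_i=3x_1,\quad \sum_i\omega^{i}y_i=3x_2,\quad \sum_i\omega^{-i}z_i=3x_3,\quad \sum_i\omega^{i}z_i=3x_4.$$
Hence the forms $y_i,z_i,x_5,\dots,x_{n+2}$ embed $\P^{n+1}$ in $\P^{n+3}$. The image is cut out by the two independent equations
$$\sum_iy_i-\lambda\sum_i\omega^{-i}z_i=3l,\qquad \sum_iz_i-\mu\sum_i\omega^{-i}y_i=3m.$$
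Multiplying them by $u$ and $v$ and adding, we can write them as
\begin{equation}\label{eq:rel}
\sum_ia_iy_i+\sum_ib_iz_i=3(lu+mv),\qquad a_i=u-\mu\omega^{-i}v,\quad b_i=v-\lambda\omega^{-i}u.
\end{equation}

The smoothness of $Y$ has two consequences. First, $G\neq0$: otherwise $Y$ would be singular along the nonempty locus $y_1=y_2=z_1=z_2=0$. Second, Assumption A holds. Indeed, if $a_i$ and $b_j$ were linearly dependent, then \eqref{eq:rel} would have a nonzero solution in which all coordinates other than $y_i$ and $z_j$ vanish, and this would be a singular point of $Y$.

Now let $w=x_5$ and $K=\C(x_6/w,\dots,x_{n+2}/w)$, so that $K=\C$ when $n=3$. Put
$$\kappa=G/w^3\in K^*,\qquad c=3\bigl((l/w)u+(m/w)v\bigr)\in K[u,v].$$
Let $X$ be the cubic threefold over $K$ attached to these data by \eqref{eq:X}. Its affine part $w\neq0$ is the generic fiber of the projection $Y\cap\{w\neq0\}\to\mathbb A^{n-3}$, so $\C(Y)=K(X)$. The coprime forms
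$$A=u^3-\mu^3v^3,\qquad B=v^3-\lambda^3u^3$$
span the same space as $u^3$ and $v^3$. Since $\omega\in K$, the cover $(A:B)$ is Galois. As $K(\P^3)\cong\C(\P^n)$, Theorem \ref{thm:detailed} gives a parametrization of $Y$ of every odd degree $d\geq3$.

It remains to count moduli. Take
$$G=\sum_{i\geq5}x_i^3+\sum_{5\leq i<j<k}g_{ijk}\,x_ix_jx_k.$$
The cubic forms \eqref{eq:higher} then depend on $M=\binom{n-2}{3}+2n-2$ parameters, namely $\lambda$, $\mu$, the coefficients of $l$ and $m$, and the $g_{ijk}$. The origin of $\C^M$ corresponds to the Fermat cubic, so the general member is smooth. Up to nonzero constants, the derivatives with respect to the parameters at the origin are the $M$ distinct squarefree monomials
$$x_1x_2x_3,\quad x_1x_3x_4,\quad x_1x_2x_i,\ \ x_3x_4x_i\ \ (i\geq5),\quad x_ix_jx_k\ \ (5\leq i<j<k).$$
The tangent space to the $\GL_{n+2}(\C)$-orbit of the Fermat form has as a basis the $(n+2)^2$ monomials $x_i^2x_j$. So the natural map from $\GL_{n+2}(\C)\times\C^M$ to the space of cubic forms is an immersion at $(1,0)$. Hence the smooth members have an image of dimension $M$ in the moduli space. For $n=3$ this is the family \eqref{eq:main}, and $M=4$.
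\end{proof}

\begin{corollary}\label{cor:sep}
Let $Y$ be a smooth cubic hypersurface of dimension $n\geq3$ defined by $F_1+F_2+F_3$, where the $F_i$ are forms in disjoint sets of variables. Suppose that each of $F_1$ and $F_2$ involves two or three variables, while $F_3$ is arbitrary and may be absent. Then $Y$ has a unirational parametrization of every degree $d\geq2$. This applies whenever $Y$ is defined by a sum of forms in disjoint sets of at most three variables.
\end{corollary}

\begin{proof}
Since $Y$ is smooth, so are the forms $F_1$ and $F_2$. In suitable coordinates a smooth binary cubic is $N(x,y,0)$, and a smooth ternary cubic has the Hesse form
$$x^3+y^3+z^3-3\alpha xyz=N(x,y,\alpha z)+(1-\alpha^3)z^3.$$
So $Y$ is of the form \eqref{eq:higher} with $\lambda=\mu=0$. In the last assertion there are at least five variables. After grouping summands in one variable into pairs if necessary, two of the summands involve two or three variables each.
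\end{proof}

\begin{remark}\label{rmk:YYZ}
After scaling the coordinates, the cubic threefolds of \cite[Theorem 3.3]{YYZ25} are
$$x_1x_3(x_1+x_3+t_6x_2)+x_4x_5(x_4+x_5+t_7x_2)+x_2^3=0.$$
Put $(y_1,y_2,y_3)=(-x_1,-x_3,x_1+x_3+t_6x_2)$, $(z_1,z_2,z_3)=(-x_4,-x_5,x_4+x_5+t_7x_2)$ and $w=x_2$. The equation becomes $y_1y_2y_3+z_1z_2z_3+w^3=0$, with $\sum y_i=t_6w$ and $\sum z_i=t_7w$. By \eqref{eq:rel}, this is the cubic \eqref{eq:main} with $\lambda=\mu=0$, $\lambda'=t_6/3$ and $\mu'=t_7/3$.
\end{remark}

\section{Parametrizations of bounded odd degree}

In this section we prove Theorem \ref{thm:limit}. Let $X$ be a smooth complex cubic threefold, let $(JX,\theta)$ be its intermediate Jacobian, and let $\gamma_X=\theta^4/4!$ be the minimal curve class. Note that $\theta\cdot\gamma_X=5$. We use the following two results.
\begin{enumerate}
\item[(a)] If $X$ is very general, then the class of every curve in $JX$ is an even multiple of $\gamma_X$ \cite{EGFS25}.
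\item[(b)] The cubic $X$ is universally $\CH_0$-trivial if and only if $\gamma_X$ is the class of a $1$-cycle with integer coefficients \cite{Voi17}.
\end{enumerate}
The first lemma is the argument of Clemens--Griffiths, applied to a map of arbitrary degree.

\begin{lemma}\label{lem:effective}
If $X$ has a unirational parametrization of degree $d$, then $d\gamma_X$ is the class of an effective $1$-cycle.
\end{lemma}

\begin{proof}
Resolve the parametrization to a morphism $f\colon Z\to X$, where $Z$ is obtained from $\P^3$ by successively blowing up points and smooth curves $C_1,\dots,C_r$. Then $JZ=\prod JC_i$ as principally polarized abelian varieties \cite{CG72}, and $\sum C_i$ represents the minimal class of $JZ$.

A curve class on an intermediate Jacobian is an alternating form on the third cohomology of the threefold. Up to a universal sign, the minimal class corresponds to the intersection form. The map $f^*\colon H^3(X,\Z)\to H^3(Z,\Z)$ multiplies the intersection form by $d$. Hence the push-forward of $\sum C_i$ under $f_*\colon JZ\to JX$ has class $d\gamma_X$.
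\end{proof}

The second lemma is Voisin's construction in \cite{Voi17}, with an added transversality argument.

\begin{lemma}\label{lem:dense}
The universally $\CH_0$-trivial cubics are dense in the moduli space of smooth cubic threefolds.
\end{lemma}

\begin{proof}
Let $X_0$ be a smooth cubic threefold with period point $\tau$ in the Siegel space of genus $5$. By the local Torelli theorem, the periods of the small deformations of $X_0$ form a smooth germ $\mathcal P$ of codimension $5$. The periods of the small deformations of a nonhyperelliptic curve of genus $5$ form a smooth germ $\mathcal J$ of codimension $3$, whose conormal space consists of the quadrics containing the canonical curve. We first show that some $\Symp_{10}(\R)$-translate of $\mathcal J$ meets $\mathcal P$ transversally at $\tau$.

Move the base point of $\mathcal J$ to $\tau$. The cotangent space at $\tau$ is the space of quadratic forms in five variables, on which the stabilizer of $\tau$ acts through ${\rm U}(5)\subset\GL_5(\C)$. Let $P$ and $I$ be the two conormal spaces, of dimensions $5$ and $3$. Every nonzero $q\in I$ has rank at least $3$, because the canonical curve is irreducible and nondegenerate. So the $\GL_5(\C)$-orbit of $[q]\in\P^{14}$ has dimension at least $11$, and the set of $g\in\GL_5(\C)$ with $gq\in P$ has codimension at least $11-4=7$. Since $\dim\P(I)=2$, we have $gI\cap P=0$ for general $g$. As ${\rm U}(5)$ is Zariski dense in $\GL_5(\C)$, we can choose such a $g$ in ${\rm U}(5)$. This gives the required translate.

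All sufficiently close translates of $\mathcal J$ still meet $\mathcal P$ near $\tau$. The group $\Symp_{10}(\Z[1/3])$ is dense in $\Symp_{10}(\R)$, since the latter is generated by its root subgroups. So there are cubics $X$ arbitrarily close to $X_0$ with the following property: for some curve $C$ of genus $5$ there is an isometry of rational Hodge structures $H_1(JC,\Q)\cong H_1(JX,\Q)$ which becomes integral after multiplication by some $3^k$. The resulting isogeny $JC\to JX$ sends $C$ to a cycle of class $9^k\gamma_X$. The class $2\gamma_X$ is algebraic by Lemma \ref{lem:effective}. Hence $\gamma_X$ is algebraic, and we conclude by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For odd $d$, let $\mathcal Z_d$ be the locus of smooth cubic threefolds $X$ such that $JX$ carries an effective $1$-cycle of $\theta$-degree $5d$. The relative Chow variety of such cycles is proper over the space of smooth cubic forms, so $\mathcal Z_d$ is Zariski closed. By (a), it is not the whole moduli space. By Lemma \ref{lem:effective}, every cubic with a parametrization of odd degree $\leq D$ lies in the union of the $\mathcal Z_d$ with $d$ odd and $d\leq D$. This proves the first assertion. By Lemma \ref{lem:dense}, the complement of this finite union contains a universally $\CH_0$-trivial cubic, which proves the second.
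\end{proof}

\begin{thebibliography}{EGFS25}

\bibitem[BBM25]{BBM25} C. B\"ohning, H.-C. Graf von Bothmer and L. Marquand, \emph{Fourier--Mukai partners of non-syzygetic cubic fourfolds and Gale duality}, arXiv:2505.10627.

\bibitem[CG72]{CG72} C. H. Clemens and P. A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. (2) \textbf{95} (1972), 281--356.

\bibitem[CT17]{CT17} J.-L. Colliot-Th\'el\`ene, \emph{$\CH_0$-trivialit\'e universelle d'hypersurfaces cubiques presque diagonales}, Algebr. Geom. \textbf{4} (2017), 597--602.

\bibitem[EGFS25]{EGFS25} P. Engel, O. de Gaay Fortman and S. Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

\bibitem[Has16]{Has16} B. Hassett, \emph{Cubic fourfolds, K3 surfaces, and rationality questions}, in: Rationality Problems in Algebraic Geometry, Lecture Notes in Math. \textbf{2172}, Springer, 2016, 29--66.

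\bibitem[HT01]{HT01} B. Hassett and Y. Tschinkel, \emph{Rational curves on holomorphic symplectic fourfolds}, Geom. Funct. Anal. \textbf{11} (2001), 1201--1228.

\bibitem[Lam05]{Lam05} T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Grad. Stud. Math. \textbf{67}, Amer. Math. Soc., 2005.

\bibitem[Sin26]{Sin26} S. K. Singh, \emph{Odd-degree unirationality of special cubic fourfolds}, arXiv:2612.21182.

\bibitem[TZ26]{TZ26} Y. Tschinkel and Z. Zhang, \emph{Universal torsors over quartic del Pezzo surfaces and stable rationality}, arXiv:2608.20029.

\bibitem[Voi17]{Voi17} C. Voisin, \emph{On the universal $\CH_0$ group of cubic hypersurfaces}, J. Eur. Math. Soc. \textbf{19} (2017), 1619--1653.

\bibitem[YYZ25]{YYZ25} S. Yang, X. Yu and Z. Zhu, \emph{Nonrational varieties with unirational parametrizations of coprime degrees}, arXiv:2508.03623.

\end{thebibliography}

\end{document}
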